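\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pd}{pd}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\m}{\mathbf{m}}
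\newcommand{\sfk}{\mathsf{k}}
\newcommand{\e}{\epsilon}
\newcommand{\pme}{\pmb{\epsilon}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Erq}{{\E_q}^r}
\newcommand{\Nrq}{\mathcal{N}^r_q}
\newcommand{\Srq}{\mathbb{S}^r_q}
\newcommand{\Urq}{\mathbb{U}^r_q}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Powers of extremal ideals]{Scarf resolutions of powers of extremal ideals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Khoury, Faridi, \c{S}ega and Spiroff proved that the power $\Erq$ of the extremal ideal on $q$ generators is resolved by an explicit Scarf complex if $q\le 4$ or $r\le 2$, and that its first betti numbers are Scarf for all $q$ and $r$. We give a short proof of these results. The cases $q\le 4$ and $r\le 2$ follow together from one lemma on rounded midpoints and a Mayer--Vietoris induction, with no discrete Morse theory. The same argument resolves $I^r$ for every ideal $I$ generated by $q$ square-free monomials. In a separate section we show that ${\E_{14}}^{11}$ is not Scarf, so some restriction on $q$ and $r$ is necessary.
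\end{abstract}

\maketitle

\section{\bf Introduction}

The minimal free resolution of a monomial ideal contains the chain complex of its Scarf complex~\cite{BPS} and is contained in its Taylor resolution~\cite{T}. For powers of an ideal, the Taylor resolution is usually far too large. To obtain sharp bounds, Cooper et al.~\cite{Lr} introduced the \emph{extremal ideal} $\E_q$ and proved that
$$\beta_i(I^r)\le \beta_i(\Erq)$$
for every ideal $I$ minimally generated by $q$ square-free monomials. This leads to two questions.
\begin{center}
\emph{What is the Scarf complex $\Srq$ of $\Erq$? When does it support a resolution?}
\end{center}

The generators of $\Erq$ are indexed by the vectors in $\NN^q$ with sum $r$. Let $\Urq$ be the simplicial complex whose faces are the sets of such vectors on which each coordinate varies by at most $1$. The following result is due to El Khoury, Faridi, \c{S}ega and Spiroff \cite[Corollaries 5.10 and 6.4, Theorems 6.10 and 7.2]{EFSS}.

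\begin{MainTheorem}
Let $q,r\ge 1$.
\begin{enumerate}
\item If $q\le 4$ or $r\le 2$, then $\Srq=\Urq$, and this complex supports a minimal free resolution of $\Erq$.
\item For all $q$ and $r$, the betti number $\beta_{1,m}(\Erq)$ is $1$ if the monomial $m$ labels an edge of $\Srq$, and is $0$ otherwise.
\end{enumerate}
\end{MainTheorem}

In \cite{EFSS}, the case $q\le 4$ rests on a Morse matching of the Taylor complex, assembled from pieces indexed by ordered pairs of generators. The case $r=2$ is imported from \cite{L2,Lr}, and part (2) uses a second matching. Chau et al.~\cite{CDFHMS} later proved that ${\E_q}^3$ is Scarf, again with discrete Morse theory.

Our proof of (1) uses the hypothesis only through one consequence: \emph{two exponent vectors differ in at most four coordinates}. The midpoint of two such vectors can be rounded to a generator that divides their lcm (Lemma~\ref{l:midpoint}). We cut the complex along a coordinate hyperplane through this point. The two halves and their intersection are smaller complexes of the same kind, so acyclicity follows by induction (Proposition~\ref{p:acyclic}). Part (2) follows by shortening the Taylor syzygies (Theorem~\ref{t:first}). The whole proof is in Sections~\ref{s:faces}--\ref{s:first}. It uses only the standard acyclicity criterion (Lemma~\ref{l:criterion}) and the Mayer--Vietoris sequence.

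Several ingredients have earlier sources. The complex $\Urq$ and the statements in Section~\ref{s:faces} come from \cite{EFSS}, and we reprove those statements. Lemma~\ref{l:midpoint} takes the place of \cite[Lemmas 6.1 and 6.2]{EFSS}, where a third generator dividing an lcm is found by a case analysis on supports. Rounding midpoints is a basic device of discrete convex analysis; see \cite{MMTT}. Engstr\"om and Nor\'en~\cite{EN} used subdivisions by coordinate hyperplanes to resolve powers of edge ideals. The shortening of syzygies is Buchberger's second criterion \cite[Section 3.2]{MS}.

Section~\ref{s:betti} recovers the bounds on betti numbers in these cases from a single formula. Section~\ref{s:not}, which the Main Theorem does not depend on, shows that ${\E_{14}}^{11}$ is not Scarf. This answers the second part of \cite[Question 8.6]{EFSS} and disproves \cite[Conjecture 1.2]{CDFHMS}.

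\section{\bf Basic definitions}

Fix a field $\sfk$. A nonempty simplicial complex is {\bf acyclic} if its reduced homology over $\sfk$ vanishes. For a simplicial complex $\Delta$ and a set $V$ of its vertices, $\Delta[V]$ consists of the faces contained in $V$.

Suppose that the vertices of $\Delta$ are labeled by monomials generating an ideal $J$ of a polynomial ring over $\sfk$. Label a face $\sigma$ by the lcm $\m_\sigma$ of the labels of its vertices. The complex of free modules $F^\Delta$ has a basis element $f_\sigma$, of homological degree $|\sigma|-1$ and multidegree $\m_\sigma$, for each nonempty face $\sigma$. Its differential is the homogenized boundary map
$$\partial f_\sigma=\sum_{v\in\sigma}\pm\frac{\m_\sigma}{\m_{\sigma\ssm\{v\}}}\,f_{\sigma\ssm\{v\}}.$$
If $F^\Delta$ resolves $J$, then $\Delta$ {\bf supports a free resolution} of $J$. This resolution is minimal when distinct faces have distinct labels.

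\begin{lemma}[{\bf Acyclicity criterion} {\cite[Lemma 2.2]{BPS}}]\label{l:criterion}
For a monomial $m$, let $V_m$ be the set of vertices whose labels divide $m$. Then $\Delta$ supports a free resolution of $J$ if and only if $\Delta[V_m]$ is acyclic whenever $V_m\neq\emptyset$.
\end{lemma}

Indeed, the part of $F^\Delta\to J\to 0$ of multidegree $m$ is zero if $V_m=\emptyset$, and otherwise it is the augmented chain complex of $\Delta[V_m]$. In particular, the vertex labels need not be distinct or generate $J$ minimally.

The {\bf Taylor complex} of $J$ is the full simplex on the minimal monomial generators. By Lemma~\ref{l:criterion}, it supports a resolution. The {\bf Scarf complex} is the subcomplex of faces whose label occurs on no other face. The ideal $J$ is {\bf Scarf} if this subcomplex supports a resolution.

\section{\bf Extremal ideals and faces of the Scarf complex}\label{s:faces}

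\begin{notation}
Let $[q]=\{1,\dots,q\}$. For $\ba\in\ZZ^q$ and $A\subseteq[q]$, write
$$\ba(A)=\sum_{i\in A}a_i,\qquad |\ba|=\ba([q]),\qquad \Nrq=\{\ba\in\NN^q : |\ba|=r\}.$$
The vector $\be_A\in\{0,1\}^q$ is the indicator vector of $A$.
\end{notation}

\begin{definition}[{\bf Extremal ideals} {\cite[Definition 7.1]{Lr}}]
In the ring $\sfk[x_A:\emptyset\ne A\subseteq[q]]$, put $\e_i=\prod_{A\ni i}x_A$ and $\E_q=(\e_1,\dots,\e_q)$. Thus $\Erq$ is generated by the monomials
$$\pme^\ba=\e_1^{a_1}\cdots\e_q^{a_q}=\prod_A x_A^{\ba(A)},\qquad \ba\in\Nrq.$$
Unless stated otherwise, $\ba$ is labeled by $\pme^\ba$, so that $\m_\sigma=\lcm(\pme^\ba:\ba\in\sigma)$ for $\sigma\subseteq\Nrq$.
\end{definition}

\begin{lemma}[{\bf Divisibility}]\label{l:divide}
Let $\emptyset\ne\sigma\subseteq\Nrq$ and $\bc\in\Nrq$. Then $\pme^\bc\mid\m_\sigma$ if and only if
$$\bc(A)\le\max_{\ba\in\sigma}\ba(A)\quad\text{for all }A\subseteq[q].$$
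When this holds, $\min_{\ba\in\sigma}a_i\le c_i\le\max_{\ba\in\sigma}a_i$ for all $i\in[q]$.
\end{lemma}

\begin{proof}
For the first claim, compare the exponents of $x_A$. For the second, take $A=\{i\}$ and $A=[q]\ssm\{i\}$.
\end{proof}

In particular, $\pme^\bc\mid\pme^\ba$ only if $\bc=\ba$. So $\Nrq$ indexes the minimal generators of $\Erq$, and we take it as the vertex set of the Scarf complex $\Srq$.

\begin{definition}[{\bf The complex $\Urq$}]
A set $\sigma\subseteq\Nrq$ is a face of $\Urq$ if $|a_i-b_i|\le 1$ for all $\ba,\bb\in\sigma$ and $i\in[q]$. Equivalently, for some $\bu\in\NN^q$ the set $\sigma$ is contained in
$$\U_\bu=\{\bu+\be_B : B\subseteq[q],\ |B|=r-|\bu|\}.$$
\end{definition}

If $r-q<|\bu|<r$, then every coordinate takes two values on $\U_\bu$, so $\U_\bu$ is a facet. For $q\ge2$ every face lies in one of these facets, and for $q=1$ the complex is a point. Hence $\Urq$ is the complex of \cite[Definition 5.4]{EFSS}.

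\begin{proposition}[{\bf Faces of $\Urq$ are Scarf}]\label{p:UinS}
For all $q,r\ge1$ we have $\Urq\subseteq\Srq$.
\end{proposition}

\begin{proof}
Let $\emptyset\ne\sigma\subseteq\U_\bu$, and suppose $\pme^\bc\mid\m_\sigma$. By Lemma~\ref{l:divide}, $\bc=\bu+\be_B$ for some $B$, and some $\ba=\bu+\be_A$ in $\sigma$ satisfies $\ba(B)\ge\bc(B)$. This inequality says that $B\subseteq A$. Since $|A|=|B|$, we get $\bc=\ba\in\sigma$.

Consequently, $\m_\tau=\m_\sigma$ implies $\emptyset\neq\tau\subseteq\sigma\subseteq\U_\bu$. Exchanging the roles of $\sigma$ and $\tau$ gives $\tau=\sigma$.
\end{proof}

\section{\bf The Scarf complex resolves $\Erq$ when $q\le4$ or $r\le2$}\label{s:main}

This section proves part (1) of the Main Theorem. We first find the point through which to cut.

\begin{lemma}[{\bf Rounded midpoints}]\label{l:midpoint}
Suppose that $\ba,\bb\in\Nrq$ differ in at most four coordinates and that $|a_k-b_k|\ge2$. Then there is $\bc\in\Nrq$ such that $\pme^\bc\mid\lcm(\pme^\ba,\pme^\bb)$ and $c_k$ lies strictly between $a_k$ and $b_k$.
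\end{lemma}

\begin{proof}
The entries of $\bd=\ba-\bb$ sum to zero, so $0$, $2$ or $4$ of them are odd. Split the positions of the odd entries into sets $B$ and $C$ of equal size, with $d_i\ge d_j$ for all $i\in B$ and $j\in C$. Put
$$\bc=\tfrac12(\ba+\bb+\be_B-\be_C).$$
Then $|\bc|=r$, and each $c_i$ is $(a_i+b_i)/2$ rounded up or down to an integer. So $\bc\in\Nrq$, and $c_k$ lies strictly between $a_k$ and $b_k$.

If $\pme^\bc$ does not divide the lcm, then by Lemma~\ref{l:divide} some $A\subseteq[q]$ satisfies
$$2\le 2\bc(A)-2\max\{\ba(A),\bb(A)\}=|A\cap B|-|A\cap C|-|\bd(A)|.$$
As $|B|\le2$, this forces $|B|=|C|=2$, $B\subseteq A$, $A\cap C=\emptyset$ and $\bd(A)=0$. Now $\bd$ vanishes outside the four positions $B\cup C$, so $\bd(B)=\bd(A)=0$, and then $\bd(C)=0$. Since the entries are odd, $\bd$ has a negative entry in $B$ and a positive entry in $C$. This contradicts the choice of $B$ and $C$.
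\end{proof}

\begin{definition}[{\bf Regions}]
A {\bf region} is a subset of $\Nrq$ defined by a system of inequalities of the form $\ba(A)\le n$, with $A\subseteq[q]$ and $n\in\ZZ$.
\end{definition}

Both $a_k\le t$ and $a_k\ge t$ are inequalities of this form, because the second is equivalent to $\ba([q]\ssm\{k\})\le r-t$.

\begin{proposition}[{\bf Regions are acyclic}]\label{p:acyclic}
If $q\le4$ or $r\le2$, then $\Urq[V]$ is acyclic for every nonempty region $V$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. If $V$ is a face of $\Urq$, then $\Urq[V]$ is a simplex. Otherwise there are $\ba,\bb\in V$ and $k\in[q]$ with $|a_k-b_k|\ge2$. These vectors differ in at most $\min(q,2r)\le4$ coordinates, so Lemma~\ref{l:midpoint} provides a vector $\bc$. By Lemma~\ref{l:divide}, $\bc$ satisfies each defining inequality of $V$, so $\bc\in V$. Set
$$V^-=\{\bv\in V: v_k\le c_k\},\qquad V^+=\{\bv\in V: v_k\ge c_k\},\qquad V^0=V^-\cap V^+.$$
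Each of these is a region that contains $\bc$ and omits $\ba$ or $\bb$. By induction, all three induce acyclic subcomplexes.

The $k$-th coordinate varies by at most $1$ on a face of $\Urq$, so it cannot take values both below and above $c_k$. Hence
$$\Urq[V]=\Urq[V^-]\cup\Urq[V^+]\qquad\text{and}\qquad \Urq[V^-]\cap\Urq[V^+]=\Urq[V^0].$$
The Mayer--Vietoris sequence shows that $\Urq[V]$ is acyclic.
\end{proof}

\begin{theorem}[{\bf Scarf resolutions for $q\le4$ or $r\le2$}]\label{t:main}
Assume that $q\le4$ or $r\le2$.
\begin{enumerate}
\item If $I$ is generated by square-free monomials $m_1,\dots,m_q$, then $\Urq$, with $\ba$ labeled by $m_1^{a_1}\cdots m_q^{a_q}$, supports a free resolution of $I^r$.
\item We have $\Srq=\Urq$, and for $I=\E_q$ the resolution in {\rm(1)} is minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The exponent of a variable $y$ in the label of $\ba$ is $\ba(A)$, where $A=\{i: y\mid m_i\}$. So the vertices whose labels divide a given monomial form a region. Apply Proposition~\ref{p:acyclic} and Lemma~\ref{l:criterion}.

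(2) Proposition~\ref{p:UinS} gives $\Urq\subseteq\Srq$, and hence minimality. If $\sigma\notin\Urq$, then Lemma~\ref{l:midpoint} applies to some $\ba,\bb\in\sigma$ and yields $\bc\notin\{\ba,\bb\}$ with $\pme^\bc\mid\lcm(\pme^\ba,\pme^\bb)$. The distinct sets $\sigma\cup\{\bc\}$ and $\sigma\ssm\{\bc\}$ both have label $\m_\sigma$, so $\sigma\notin\Srq$.
\end{proof}

\section{\bf The Scarf edges give the first syzygies for all $q$ and $r$}\label{s:first}

We turn to part (2) of the Main Theorem. Let $F$ be the free module with basis $f_\ba$, $\ba\in\Nrq$, mapping onto $\Erq$ by $f_\ba\mapsto\pme^\ba$. By the Taylor resolution, the kernel is generated by the elements
$$s_{\ba\bb}=\frac{\m_{\ba\bb}}{\pme^\ba}f_\ba-\frac{\m_{\ba\bb}}{\pme^\bb}f_\bb,\qquad\text{where }\ba\ne\bb\text{ and }\m_{\ba\bb}=\lcm(\pme^\ba,\pme^\bb).$$
Up to sign, there is one such element for each edge $\{\ba,\bb\}$. Call $\sum_i|a_i-b_i|$ the {\bf length} of this edge.

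\begin{theorem}[{\bf First betti numbers}]\label{t:first}
For all $q,r\ge1$, the elements $s_{\ba\bb}$, one for each edge of $\Srq$, minimally generate the kernel of $F\to\Erq$. Hence $\beta_{1,m}(\Erq)$ is $1$ if $m$ labels an edge of $\Srq$, and is $0$ otherwise.
\end{theorem}

\begin{proof}
No generator divides another, so an edge $\{\ba,\bb\}$ is Scarf exactly when no $\bc\notin\{\ba,\bb\}$ satisfies $\pme^\bc\mid\m_{\ba\bb}$. If such a $\bc$ exists, then
$$s_{\ba\bb}=\frac{\m_{\ba\bb}}{\m_{\ba\bc}}\,s_{\ba\bc}+\frac{\m_{\ba\bb}}{\m_{\bc\bb}}\,s_{\bc\bb}.$$
By Lemma~\ref{l:divide}, each $c_i$ lies between $a_i$ and $b_i$. So the lengths of $\{\ba,\bc\}$ and $\{\bc,\bb\}$ add up to that of $\{\ba,\bb\}$, and both edges are shorter. By induction on length, the Scarf edges generate the kernel.

The label of a Scarf edge is not divisible by the label of any other edge. Therefore none of these generators can be omitted, and their multidegrees are distinct.
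\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
The matching in \cite[Theorem 7.2]{EFSS} can be read off from this proof. Pair each non-Scarf edge $\{\ba,\bb\}$ with a triangle $\{\ba,\bb,\bc\}$ as above. The two have the same label, and the edge is the unique longest side of the triangle. So no triangle is used twice, and lengths decrease along alternating paths. The pairing is thus a homogeneous acyclic matching whose unmatched edges are the Scarf edges. As in \cite{EFSS}, the Morse complex of Batzies and Welker~\cite{BW} is then a cellular resolution of $\Erq$ whose $1$-cells correspond to the Scarf edges.
\end{remark}

\section{\bf Betti numbers of powers of square-free monomial ideals}\label{s:betti}

Counting the faces of $\Urq$ turns Theorem~\ref{t:main} into explicit bounds. Put $\gamma_s=\binom{r-s+q-1}{q-1}$ for $s\le r$ and $\gamma_s=0$ for $s>r$.

\begin{corollary}[{\bf Sharp bounds}]\label{c:betti}
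Let $q\le4$ or $r\le2$, and let $I$ be generated by $q$ square-free monomials. For all $i\ge0$,
$$\beta_i(I^r)\le\beta_i(\Erq)=\sum_{s=0}^{q}\gamma_s\sum_{j=0}^{s}(-1)^j\binom{q}{j}\binom{\binom{q-j}{s-j}}{i+1}.$$
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, it suffices to count the $i$-dimensional faces of $\Urq$. Such a face is determined by its coordinatewise minimum $\bu$, with $|\bu|=r-s$, together with $i+1$ distinct $s$-subsets of $[q]$ having empty intersection. There are $\gamma_s$ choices of $\bu$. The inner sum counts the families of subsets by inclusion--exclusion.
\end{proof}

\begin{example}
The formula gives the values in \cite[Theorems 8.4 and 8.5]{EFSS}:
$$\begin{array}{l|l}
 &\beta_0(\Erq),\ \beta_1(\Erq),\ \dots\\ \hline
q=2&\gamma_0,\ \ \gamma_1\\
q=3&\gamma_0,\ \ 3\gamma_1,\ \ \gamma_1+\gamma_2\\
q=4&\gamma_0,\ \ 6\gamma_1+3\gamma_2,\ \ 4\gamma_1+16\gamma_2,\ \ \gamma_1+15\gamma_2+\gamma_3,\ \ 6\gamma_2,\ \ \gamma_2\\
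r=2&\beta_i=\binom{q(q-1)/2}{i+1}+q\binom{q-1}{i}
\end{array}$$
In particular, $\pd(I^r)\le5$ when $q=4$. For $q=2$ the values are $r+1$ and $r$; the arXiv statement of \cite[Theorem 8.4]{EFSS} misprints them as $r$ and $r-1$.
\end{example}

\section{\bf The ideal ${\E_{14}}^{11}$ is not Scarf}\label{s:not}

Lemma~\ref{l:midpoint} fails for five coordinates, since $\{(2,1,0,0,0),(0,0,1,1,1)\}$ is a Scarf edge \cite[Remark 6.5]{EFSS}. We finish by showing that for large $q$ and $r$ the Scarf property itself fails.

\begin{theorem}[{\bf A non-Scarf betti number}]\label{t:not}
Over every field there is a monomial $m$ that labels no face of $\mathbb{S}^{11}_{14}$ and satisfies $\beta_{4,m}({\E_{14}}^{11})=1$. In particular, ${\E_{14}}^{11}$ is not Scarf.
\end{theorem}

\begin{proof}
Identify $\by=(h;p_1,p_2,p_3,p_4;g_1,g_2)\in\ZZ^7$ with the vector
$$(1+h,\,2-h,\ \ p_1,\,1-p_1,\ \dots,\ p_4,\,1-p_4,\ \ 1+g_1,\,1-g_1,\ \ 1+g_2,\,1-g_2)\in\ZZ^{14},$$
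whose entries sum to $11$. Call a linear form in $\by$ \emph{admissible} if its coefficients lie in $\{-1,0,1\}$. Up to additive constants, the functions $\ba\mapsto\ba(A)$ restrict to exactly the admissible forms. Write $P=p_1+p_2+p_3+p_4$.

Let $W\subseteq\mathcal{N}^{11}_{14}$ consist of the six points
$$\begin{array}{lll}
\bv_0=(0;0,0,0,0;0,0),&\bt_1=(2;1,0,0,0;1,0),&\bt_3=(-1;0,0,1,0;0,1),\\
\bv_1=(1;0,0,0,0;0,0),&\bt_2=(2;0,1,0,0;-1,0),&\bt_4=(-1;0,0,0,1;0,-1).
\end{array}$$
Put $T=\{\bt_1,\bt_2,\bt_3,\bt_4\}$ and $m=\m_W$.

\medskip
\noindent\emph{Claim 1. If $\ba\in\mathcal{N}^{11}_{14}$ and $\pme^\ba\mid m$, then $\ba\in W$.}

By Lemma~\ref{l:divide}, the seven consecutive pairs of entries of $\ba$ have sums at most $3,1,1,1,1,2,2$. These bounds add up to $11$, so they are attained, and $\ba$ is a point $\by$ as above. Nonnegativity gives $-1\le h\le2$ and $p_i\ge0$. Moreover, $\ell(\by)\le\max_W\ell$ for every admissible form $\ell$. The forms $\pm(g_1-p_1+p_2)$, $\pm(g_2-p_3+p_4)$ and $P$ give
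$$g_1=p_1-p_2,\qquad g_2=p_3-p_4,\qquad P\le1.$$
It remains to determine $h$.
\begin{itemize}
\item Suppose $P=0$. The forms $h-P$ and $-h-P$ have maxima $1$ and $0$ on $W$. So $0\le h\le1$, and $\by\in\{\bv_0,\bv_1\}$.
\item Suppose $p_1=1$. The form $-h+p_1-p_2-p_3-p_4+g_1$ has maximum $0$ on $W$. So $h\ge2$, and $\by=\bt_1$.
\item Suppose $p_3=1$. The form $h-p_1-p_2+p_3-p_4+g_2$ has maximum $1$ on $W$. So $h\le-1$, and $\by=\bt_3$.
\end{itemize}
The case $p_2=1$ follows by swapping $p_1,p_2$ and negating $g_1$. The case $p_4=1$ follows by swapping $p_3,p_4$ and negating $g_2$.

\medskip
\noindent\emph{Claim 2. The subsets of $W$ with label $m$ are $T\cup\{\bv_0\}$, $T\cup\{\bv_1\}$ and $W$.}

A subset has label $m$ exactly when each admissible form attains its maximum over $W$ on that subset. The form $p_i$ is maximal only at $\bt_i$, and $-P$ is maximal only at $\bv_0$ and $\bv_1$. So no subset outside the list has label $m$.

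Conversely, let $\ell$ be admissible and let $\lambda$ be its coefficient of $h$, so that $\ell(\bv_0)=0$ and $\ell(\bv_1)=\lambda$. If $\lambda=0$, then $\ell(\bv_0)=\ell(\bv_1)$. If $\lambda=1$, then $\ell(\bt_1)+\ell(\bt_2)\ge2$, so $\max_T\ell\ge1$. If $\lambda=-1$, then $\ell(\bt_3)+\ell(\bt_4)\ge0$, so $\max_T\ell\ge0$. In each case the maximum over $W$ is attained on both $T\cup\{\bv_0\}$ and $T\cup\{\bv_1\}$.

\medskip
By the two claims, exactly three faces of the Taylor complex have label $m$, so none of them is Scarf. After tensoring the Taylor resolution with $\sfk$, the part of multidegree $m$ is $0\to\sfk\to\sfk^2\to0$, in homological degrees $5$ and $4$. The middle map has entries $\pm1$. Hence $\beta_{4,m}({\E_{14}}^{11})=1$.
\end{proof}

By \cite[Theorem 1.3]{CDFHMS}, if $\Erq$ is Scarf, then so are ${\E_{q-1}}^r$ and ${\E_q}^{r-1}$. Thus $\Erq$ is not Scarf whenever $q\ge14$ and $r\ge11$. We do not claim that these values are the smallest possible.

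\begin{question}
What is the least $q$ for which some power of $\E_q$ is not Scarf? By Theorems~\ref{t:main} and~\ref{t:not}, it satisfies $5\le q\le14$.
\end{question}

\end{document}
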